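# Very ample line bundles on varieties blown up at general points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a very ample line bundle on a smooth complex projective variety of dimension $n$, and let $L_t$ be the bundle $L-E_1-\dots-E_t$ on the blow-up at $t$ general points. We prove that if $L_3$ is very ample, then so is every $L_t$ with at least $2n+2$ independent sections. This applies to the $d$-th power of any very ample line bundle for $d\ge3$, and we list the exceptions for $d=2$.

## Introduction

Let $X$ be a smooth irreducible complex projective variety of dimension $n\ge1$, and let $L$ be a very ample line bundle with $h^0(L)=N+1$. Write $\pi\colon X_t\to X$ for the blow-up of $t$ general points $p_1,\dots,p_t$, with exceptional divisors $E_i$. The line bundle
$$L_t=\pi^*L-E_1-\dots-E_t$$
defines the projection of $X\subset\mathbb P^N$ from these points. Projection from $t$ general points of $\mathbb P^N$ is an embedding as long as $t\le N-2n-1$. This note treats the corresponding problem for points of $X$, formulated by Coppens in [C2]: *for which pairs $(X,L)$ is $L_t$ very ample for all $t\le N-2n-1$?*

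We prove that three points decide the matter: **$L_t$ is very ample throughout this range if and only if it is very ample for the values $t\le3$ in the range.** The condition holds for $L=H^{\otimes d}$ whenever $H$ is very ample and $d\ge3$. For $d=2$ it fails precisely for projective spaces of dimension at least $3$ and for hypersurfaces of degree at least $4$.

The case of the plane is due to d'Almeida and Hirschowitz [AH], and that of $\mathbb P^n$ with $d\ge3$ to Coppens [C1]. For arbitrary $X$ the best bound known to us is $d\ge3n+1$, from [C2]. We replace it by the optimal constant. We also obtain an effective result on the separation of any number of points, valid on every variety; an asymptotic theorem on higher order very ampleness for $\mathbb P^n$ is in [C3]. Finally, we give an application to plane curves with base points of arbitrary multiplicities.

A failure of very ampleness is a linear relation between the $p_i$ and two further points. The proof differentiates this relation with respect to the $p_i$.

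## Proofs

We write $\mathbb P(W)$ for the space of lines in $W$. A set of negative dimension is empty.

Let $Y\subset\mathbb P(W)$ be irreducible and nondegenerate. For a smooth point $q\in Y$, let $T_q\subset W$ be the tangent space to the cone over $Y$ along $q$. For $j\le\dim W$ general points $q_1,\dots,q_j$, put
$$e_j(Y)=\dim(T_{q_1}+\dots+T_{q_j})-j.$$
Let $\langle q_1,\dots,q_j\rangle^\circ$ be the set of points of their span that lie in the span of no proper subset.

Our tool is the following dimension estimate. The computation behind it is the one used for Terracini's lemma [T].

**Proposition.** *Let $S$ be a quasi-projective algebraic set and $g\colon S\to\mathbb P(W)$ a morphism. For general $q_1,\dots,q_j\in Y$,*
$$\dim g^{-1}\bigl(\langle q_1,\dots,q_j\rangle^\circ\bigr)\le\dim S-e_j(Y).$$

*Proof.* Let $Q\subset Y^j$ be the dense open set of tuples of smooth, linearly independent points for which $\dim\sum T_{q_i}$ is maximal. Consider
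$$J=\bigl\{(x_1,\dots,x_j,s)\in (W\setminus 0)^j\times S:\ ([x_1],\dots,[x_j])\in Q,\ \ [x_1+\dots+x_j]=g(s)\bigr\}.$$
The fibre of $J$ over $(q_1,\dots,q_j)$ is a $\mathbb C^*$-bundle over the set in the statement. Components of $J$ that do not dominate $Q$ may be ignored. Let $J_0$ be a dominating component, with its reduced structure, and let $\delta+1$ be the dimension of its general fibre. We must show that $\delta\le\dim S-e_j(Y)$.

The morphism
$$\rho\colon J_0\to S\times W,\qquad (x_1,\dots,x_j,s)\mapsto(s,\ x_1+\dots+x_j),$$
takes values in a $\mathbb C^*$-bundle over $S$. At a general point of $J_0$ its differential therefore has rank at most $\dim S+1$.

By generic smoothness, the tangent space of $J_0$ at this point surjects onto that of $Q$, with a kernel $K$ of dimension $\delta+1$. A tangent vector has the form $(\dot x_1,\dots,\dot x_j,\dot s)$ with $\dot x_i\in T_{q_i}$. It lies in $K$ exactly when $\dot x_i\in\mathbb Cx_i$ for all $i$. Since the $x_i$ are independent, $d\rho$ is injective on $K$.

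Now consider the linear map
$$(\dot x_1,\dots,\dot x_j,\dot s)\longmapsto\dot x_1+\dots+\dot x_j\ \in\ \Bigl(\sum T_{q_i}\Bigr)\Big/\Bigl(\sum\mathbb Cx_i\Bigr).$$
It is surjective, because the classes of the $\dot x_i$ modulo $x_i$ can be prescribed arbitrarily. It factors through $d\rho$ and vanishes on $K$. Hence
$$e_j(Y)+\delta+1\le\operatorname{rank}d\rho\le\dim S+1.\qquad\square$$

The theorem holds for incomplete linear systems as well. Let $V\subset H^0(X,L)$ be a very ample subspace of dimension $N+1$. Let $V_t\subset H^0(X_t,L_t)$ be the space of sections in $V$ that vanish at the general points $p_1,\dots,p_t$. It has dimension $N+1-t$, and it is complete if $V$ is.

We say that $V$ *separates* a finite subscheme $\xi$ if $V\to H^0(L|_\xi)$ is surjective. It is *$q$-very ample* if it separates all subschemes of length at most $q+1$. Thus $1$-very ample means very ample.

**Theorem.**

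1. *Assume that $V_3$ is very ample, and let $t\le N-n$. The subschemes of length two of $X_t$ that are not separated by $V_t$ form a set of dimension at most $2n+t-N$. In particular, $V_t$ is very ample for $t\le N-2n-1$.*

2. *Assume that $V$ is $(3k-2)$-very ample, where $k\ge2$, and let $t\le N+1-k$. Fix a subvariety $\Sigma\subset\operatorname{Hilb}^k(X)$ of dimension at most $kn$. The members of $\Sigma$ that avoid the $p_i$ and are not separated by $V_t$ form a set of dimension at most*
$$\dim\Sigma-(N-t-k+2).$$
*In particular, if $\dim V_t\ge k(n+1)$, then $V_t$ separates every smoothable subscheme of length $k$ that avoids the $p_i$.*

To apply the Proposition we need to know how $e_j$ grows. This is a classical observation of Palatini [P], and we include the argument.

**Lemma.** *Let $Y\subset\mathbb P(W)$ be irreducible and nondegenerate. For $1\le i\le j\le\dim W$,*
$$e_j(Y)\ge\min\{\,e_i(Y)+j-i,\ \dim W-j\,\}.$$

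*Proof of the Lemma.* Let $M\subset W$ be a subspace. The image of the cone over $Y$ in $W/M$ is an irreducible cone that spans $W/M$. Its dimension is therefore at least $\min\{2,\dim W/M\}$. By generic smoothness, the image of $T_q$ has the same dimension for general $q$. So adding a general tangent space to $M$ either raises the dimension by at least two or gives all of $W$. Apply this $j-i$ times, starting from $M=T_{q_1}+\dots+T_{q_i}$. $\square$

*Proof of the Theorem.* (1) First, $V_1$ and $V_2$ are very ample. Indeed, given a subscheme of length two of $X_1$ or $X_2$, we may choose the remaining general points away from it. It is then separated by the subspace $V_3$.

For $A\subset\{1,\dots,t\}$, let $X_A$ be the blow-up of the $p_i$ with $i\in A$, and let $V_A$ be the corresponding linear system. If $|A|\le3$, then $V_A$ embeds $X_A$ as a nondegenerate subvariety of $\mathbb P(V_A^*)$. The $E_i$ with $i\in A$ become disjoint linear spaces of dimension $n-1$.

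Suppose $|A|\le1$. Projection of $X_A$ from two general points $q,q'$ is then an embedding of their blow-up. Its two new exceptional divisors are the projectivized images of $T_q$ and $T_{q'}$. As they are disjoint,
$$e_2(X_A)=2n\qquad\text{for }|A|\le1.\tag{$*$}$$

Now let $\xi\subset X_t$ be a subscheme of length two not separated by $V_t$. Put
$$A=\{i:\xi\cap E_i\ne\emptyset\},\qquad a=|A|\le2.$$
We may regard $\xi$ as a subscheme of $X_A\subset\mathbb P^{N-a}$ that avoids the points $p_i$ with $i\notin A$. These are general points of $X_A$, and $V_t$ consists of the linear forms that vanish on their span $\Lambda$. The assumption on $\xi$ therefore says that the line $\langle\xi\rangle$ meets $\Lambda$. We bound the dimension of the set of such $\xi$ for each $A$.

*The case $a\le1$.* There is a nonempty set $B$, disjoint from $A$, such that $\langle\xi\rangle$ meets $\langle p_i:i\in B\rangle^\circ$. Put $j=|B|$. Already $V_{A\cup B}$ fails to separate $\xi$, so $a+j\ge4$. By $(*)$ and the Lemma,
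$$e_j(X_A)\ge\min\{2n+j-2,\ N+1-a-j\}\ge\min\{2n+2-a,\ N+1-a-t\}.\tag{$**$}$$

Let $S$ be the set of pairs $(\eta,z)$, where $\eta\subset X_A$ has length two and meets every $E_i$ with $i\in A$, and $z\in\langle\eta\rangle$. Since $\operatorname{Hilb}^2(X_A)$ is irreducible of dimension $2n$, we have $\dim S\le2n+1-a$. The set $S$ does not depend on the points indexed by $B$, so the Proposition applies to $g(\eta,z)=z$.

It shows that the schemes $\xi$ belonging to $A$ and $B$ form a set of dimension at most $2n+1-a-e_j(X_A)$. By $(**)$, this set is empty or has dimension at most $2n+t-N$.

*The case $a=2$.* Say $A=\{1,2\}$. Then $\xi$ consists of a point of $E_1$ and a point of $E_2$. The line $\langle\xi\rangle$ lies in
$$R=\langle E_1,E_2\rangle\cong\mathbb P^{2n-1}\subset\mathbb P^{N-2}.$$
The span of general points of a nondegenerate variety meets any fixed linear space in the expected dimension. Here $\dim\Lambda=t-3$ and $t\le N-n$. Hence $\Lambda$ misses $E_1$ and $E_2$, and $\Lambda\cap R$ is empty or has dimension $2n+t-N-2$.

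A point of $R\setminus(E_1\cup E_2)$ lies on exactly one line joining $E_1$ to $E_2$, and so determines $\xi$. The required bound follows. There are only finitely many choices of $A$ and $B$, so (1) is proved.

(2) We first claim that $e_k(X)=kn$. Every vector in $T_q$ lies in the span of a subscheme of length two supported at $q$. A relation among the tangent spaces at $k$ distinct points would therefore give a subscheme of length $2k$ not separated by $V$. This is impossible, since $2k\le3k-1$.

Let $\xi\in\Sigma$ avoid the $p_i$ and not be separated by $V_t$. Its span is a $\mathbb P^{k-1}$, which meets $\langle p_i:i\in B\rangle^\circ$ for some nonempty $B$. Put $j=|B|$. The union of $\xi$ and these $j$ points is not separated by $V$, so $j\ge2k$. The Lemma gives
$$e_j(X)\ge\min\{kn+k,\ N+1-t\}.$$

Apply the Proposition to
$$S=\{(\eta,z):\eta\in\Sigma,\ z\in\langle\eta\rangle\},\qquad \dim S=\dim\Sigma+k-1<kn+k.$$
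The schemes $\xi$ belonging to $B$ form a set that is empty or has dimension at most $\dim\Sigma+k-1-(N+1-t)$, as claimed. For the last assertion, take for $\Sigma$ the closure of the locus of reduced subschemes. $\square$

Part (1), applied to $V=H^0(X,L)$, gives the criterion stated in the introduction. We now check its hypothesis.

**Corollary 1.** *Let $H$ be very ample on $X$. The bundle $L_t$ is very ample for all $t\le h^0(L)-2n-2$ in each of the following cases:*

* *(a) $L$ is $4$-very ample;*
* *(b) $L=H^{\otimes d}\otimes G$, with $d\ge3$ and $G$ a globally generated line bundle;*
* *(c) $L=H^{\otimes2}$, and $|H|$ embeds $X$ neither as $\mathbb P^n$ with $n\ge3$ nor as a hypersurface of degree at least $4$.*

*In the two cases excluded in (c), the conclusion fails for $t=2$.*

*Proof.* We first show that $L_3$ is very ample if $L$ separates every subscheme $Z\subset X$ of length five that contains $p_1,p_2,p_3$. Let $\mathcal I$ be the ideal of the three points, and let $\xi\subset X_3$ have length two. The natural map
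$$\mathcal I\longrightarrow\pi_*\mathcal O_\xi(-E_1-E_2-E_3)$$
is surjective. If $\xi\subset E_i$, this is the very ampleness of $\mathcal O_{E_i}(1)$. Otherwise $\pi$ embeds $\xi$ in $X$, and it suffices to note that $\mathcal I$ generates $\mathcal O(-E_1-E_2-E_3)$.

The kernel defines a scheme $Z$ of length five. If $L$ separates $Z$, then $H^0(L\otimes\mathcal I)$ surjects onto $H^0(L\otimes\mathcal I/\mathcal I_Z)=H^0(L_3|_\xi)$. This proves the reduction, and (a) follows.

For (b) and (c), embed $X$ by $|H|$. The case of a line is clear, so assume that $p_1,p_2,p_3$ are not collinear. We use the following fact [BGI, Lemma 34]: a finite subscheme of projective space of length at most $2d+1$ imposes independent conditions on forms of degree $d$, unless some line meets it in length at least $d+2$.

For $d\ge3$, such a line would contain all of $Z$, which is impossible. So $H^{\otimes d}$ separates $Z$. Multiplying by a section of $G$ without zeros on $Z$ gives (b).

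For $d=2$, such a line would contain two of the $p_i$ and meet $X$ in length at least four. If $\operatorname{codim}X\ge2$, the classical trisecant lemma says that a general secant line meets $X$ only in two reduced points. If $X$ is a quadric or cubic hypersurface, the intersection has length at most three. For $X=\mathbb P^2$ only $t=0$ occurs. This proves (c).

In both excluded cases $h^0(L)\ge2n+4$, so $t=2$ lies in the range. On $\mathbb P^n$, the bundle $L_2$ has degree zero on the strict transform of the line $p_1p_2$. On a hypersurface of degree at least four, this line meets $X$ in two further points $y,y'$. All sections of $L$ are quadrics, and a quadric through $p_1,p_2,y$ also contains $y'$. $\square$

Multiple base points can be absorbed into the variety $X$. In the plane this gives the following statement, in which neither the number of points nor their multiplicities are bounded.

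**Corollary 2.** *Let $r\ge3$, $m_1\ge\dots\ge m_r\ge1$ and $d\ge m_1+m_2+m_3$ be integers with*
$$\sum_{m_i\ge2}m_i\le3d-6\qquad\text{and}\qquad\binom{d+2}2-\sum_{i=1}^r\binom{m_i+1}2\ge6.$$
*Then $d\ell-\sum m_iE_i$ is very ample on the blow-up of $\mathbb P^2$ at $r$ general points, where $\ell$ is the class of a line.*

*Proof.* Let $s$ be the number of indices with $m_i\ge2$. Put $u=\min\{r,s+3\}$ and $M=d\ell-\sum_{i\le u}m_iE_i$.

Blow up $u$ very general points of a smooth cubic. Call the resulting surface $S$, and let $D\in|-K_S|$ be the strict transform of the cubic. Restriction $\operatorname{Pic}S\to\operatorname{Pic}D$ is injective, so $D\cdot C>0$ for every irreducible curve $C\ne D$. We have
$$M=(d-m_1-m_2-m_3)\ell+(m_1-m_2)(\ell-E_1)+(m_2-m_3)(2\ell-E_1-E_2)+m_3D+\sum_{i=4}^u(m_3-m_i)E_i.$$
The first three summands are nef. Thus $M$ is effective and has positive degree on every irreducible curve other than $D$ and the $E_i$. Moreover $M\cdot E_i=m_i>0$ and $M\cdot D\ge3$. So $M$ is ample.

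On a rational surface with an effective anticanonical divisor, an ample line bundle $M$ with $-K_S\cdot M\ge3$ is very ample and has $h^1(M)=0$. This goes back to Harbourne; see [GP, Theorem 1.3 and Lemma 1.2]. By the vanishing of $h^1$, very ampleness persists when the $u$ points are general in the plane.

If $r=u$ we are done. Otherwise let $X$ be the blow-up of the first $s$ points and $L=d\ell-\sum_{i\le s}m_iE_i$. Then $L_3=M$ is very ample. So is $L$, by the argument at the start of the proof of the Theorem. The second inequality in the hypothesis gives $h^0(L)-(r-s)\ge6$, and part (1) of the Theorem applies with $t=r-s$. $\square$

## Remark

The range $t\le N-2n-1$ cannot be enlarged in general. If $X$ is a curve of genus $g\ge2$ and $L$ is nonspecial, then $L_{N-2}$ is a net of degree $g+2$. It is not very ample, since a smooth plane curve of that degree has genus $g(g+1)/2>g$.

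Testing at one point is not enough. For $\mathcal O_{\mathbb P^n}(2)$ with $n\ge3$, the bundle $L_1$ is very ample while $L_2$ is not. We do not know whether two points always suffice in place of three.
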